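\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Rea}{Re}

\title[Cohen's idempotent theorem for Keisler measures]{Definable convolution and Cohen's idempotent theorem for Keisler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

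\begin{document}

\begin{abstract}
We classify the complex-valued idempotent generically stable Keisler measures on abelian type-definable groups in arbitrary theories. Each is a signed sum of measures $\gamma\mu_H$, where $\mu_H$ is the invariant generically stable measure of a type-definable subgroup $H$ and $\gamma$ is a definable character of $H$. The number of terms is bounded in terms of the norm alone. This is the definable counterpart of Cohen's idempotent theorem. The case of probability measures is due to Chernikov, Gannon and Krupi\'nski. The classification also holds for conjugation-invariant idempotents on any group with $G=G^{00}$.

A Keisler measure is determined neither by its Fourier transform nor by its Gelfand transform. We therefore prove an idempotent theorem for commutative convolution measure algebras without the semisimplicity assumed in Taylor's theory. It also extends Cohen's theorem from locally compact abelian groups to all Hausdorff abelian topological groups.
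\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the idempotents in the convolution algebra of generically stable measures on a definable abelian group.

We begin with the classical result. Let $G$ be a locally compact abelian group and $M(G)$ the Banach algebra of complex regular Borel measures on $G$. The idempotent probability measures in $M(G)$ are the normalized Haar measures $m_H$ of the compact subgroups $H$. Describing all the idempotents is a much harder problem. After work of Helson and Rudin it was solved by Cohen.

\begin{fact}\cite{Coh60}\label{fact:cohen}
Every idempotent in $M(G)$ is a finite integer combination of measures $\gamma m_H$, where $H\le G$ is compact and $\gamma$ is a continuous character of $H$.
\end{fact}

Now let $G$ be a type-definable group in a monster model $\cU$ of a first-order theory. Borel measures are replaced by \emph{Keisler measures}, which are finitely additive measures on definable sets. Regularity is replaced by \emph{generic stability}, also called \emph{fim}, which is a law of large numbers holding uniformly in each definable family (Section \ref{sec:setting}). Compact subgroups are replaced by \emph{fim subgroups}: type-definable subgroups $H$ that carry a translation-invariant fim probability measure. This measure is unique, and we denote it by $\mu_H$. In an NIP theory the fim groups are exactly the fsg groups.

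Chernikov and Gannon \cite{CG22} classified the idempotent probability measures on stable groups. Chernikov, Gannon and Krupi\'nski asked whether every idempotent fim probability measure has the form $\mu_H$ \cite[Problem 3.41]{CGK}. Among the known cases are the following.

\begin{fact}\label{fact:positive}
An idempotent fim probability measure on $G$ equals $\mu_H$ for some fim subgroup $H$ if
\begin{enumerate}
\item $G$ is abelian \cite[Theorem 3.45]{CGK}, or
\item the theory is NIP \cite[Theorem 1.1]{Che26}.
\end{enumerate}
\end{fact}

See also \cite{Hof26a,Hof26b} for virtually solvable groups and for NATP theories. All of this work concerns positive measures, and \cite{CGK} describes Fact \ref{fact:positive}(1) as only a partial counterpart of the classical theory. Our main result is the counterpart of Fact \ref{fact:cohen} itself.

Let $\fF_G(\cU)$ be the complex span of the fim measures on $G$, with the total variation norm. An \emph{elementary idempotent} is a measure $\gamma\mu_H$, where $H$ is a fim subgroup and $\gamma$ is a definable character of $H$ (Definition \ref{def:character}).

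\begin{theorem}[Theorem \ref{thm:main} and Corollaries \ref{cor:boolean}, \ref{cor:bound}]\label{thm:intro}
Let $G$ be an abelian type-definable group in an arbitrary theory.
\begin{enumerate}
\item The Boolean algebra of idempotents of $\fF_G(\cU)$ is generated by the elementary idempotents.
\item Every idempotent $\mu\in\fF_G(\cU)$ can be written as
\[
\mu=\sum_{j=1}^{L}\pm\,\gamma_j\mu_{H_j},
\]
where $L$ is bounded by a function of $\|\mu\|$ that depends neither on the group nor on the theory.
\end{enumerate}
Item (2) also holds for conjugation-invariant idempotents on any type-definable group with no proper type-definable subgroup of bounded index.
\end{theorem}

For arbitrary NIP groups we classify the idempotents of norm one (Corollary \ref{cor:normone}).

The obstacle to Theorem \ref{thm:intro} is the failure of Fourier uniqueness. Cohen's proof, and the short proof of It\^o and Amemiya \cite{IA64}, use that a measure is determined by its integrals against characters. A definable group may have no non-trivial definable character. Taylor \cite{Tay65,Tay71} extended Cohen's theorem to abstract convolution measure algebras by using the Gelfand transform instead, under the assumption that the algebra is semisimple. But $\fF_G(\cU)$ has non-zero nilpotents already when $G=(\mathbb C^2,+)$ in the complex field (Example \ref{ex:radical}). Taylor's theory then describes idempotents only modulo the radical. It does not show that the idempotents it produces are \emph{positive} in the original algebra, which is what Fact \ref{fact:positive} requires. We remove the assumption.

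\begin{theorem}[Theorem \ref{thm:abstract}]\label{thm:intro-abstract}
In a commutative convolution algebra, semisimple or not, every idempotent is an integer combination of measures $\chi\omega$, where $\omega$ is an idempotent probability measure and $\chi$ is a measurable character for $\omega$.
\end{theorem}

This has a consequence outside model theory. Unlike Fact \ref{fact:cohen}, it applies to groups with no non-trivial continuous characters.

\begin{theorem}[Theorem \ref{thm:top}]
Fact \ref{fact:cohen} holds for complex Radon measures on every Hausdorff abelian topological group.
\end{theorem}

The proof of Theorem \ref{thm:intro-abstract} has two parts. The first reduces to an idempotent $\nu$ whose Gelfand transform is supported on the trivial character. It uses classical ideas: the generalized characters of \v Sre\u\i der \cite{Sre50}, the powers $|\chi|^t$ as in Taylor's work, and the discreteness argument of \cite{IA64}.

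The second part, Proposition \ref{prop:key}, is the main new step. The proof of Fact \ref{fact:positive}(1) rests on the observation that a sum of many exchangeable terms depends little on any one of them. We use a quantitative version for $k$ terms at once, in which the dependence is exponentially small in $k$. This estimate comes from the Hoeffding decomposition \cite{Hoe48}, as in the study of partial sums in \cite{DKS01}. The radical contributes only a subexponential loss, and comparing the two rates gives an exact identity from which positivity of $\nu$ follows.

Section \ref{sec:abstract} proves Theorem \ref{thm:intro-abstract} and uses no model theory. Section \ref{sec:keisler} shows that fim measures form convolution algebras. This depends on the recent theorem of Conant, Gannon and Hanson that Morley products preserve fim \cite{CGH26}. Section \ref{sec:main} proves Theorem \ref{thm:intro}, and Section \ref{sec:top} treats topological groups. We do not settle \cite[Problem 3.41]{CGK} for arbitrary groups in arbitrary theories, nor the question whether fsg groups are definably amenable \cite[Problem 3.31]{CGK}.

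\section{Idempotents in convolution algebras}\label{sec:abstract}

\subsection{Setting}

For a probability space $(\Omega,\lambda)$, we identify $L^1(\lambda)$ with the space of complex measures absolutely continuous with respect to $\lambda$. The following is Taylor's notion of a convolution measure algebra \cite{Tay65}, in the form that we need.

\begin{definition}\label{def:ca}
A \emph{convolution algebra} is a space $A=L^1(\lambda)$ with a commutative and associative bilinear product $*$ such that:
\begin{enumerate}
\item there is a unital $^*$-homomorphism $\Delta\colon L^\infty(\lambda)\to L^\infty(\lambda\times\lambda)$ with
\[
\int u\,d(\rho*\sigma)=\int\Delta u\,d(\rho\times\sigma)\qquad(u\in L^\infty(\lambda),\ \rho,\sigma\in A);
\]
\item the product has a unit $\delta$, which is a probability measure.
\end{enumerate}
\end{definition}

Then $A$ is a Banach algebra, and products of probability measures are probability measures. We write $u(x+y)$ for $(\Delta u)(x,y)$, $\rho^n$ for convolution powers, and $\widehat\rho$ for the Gelfand transform.

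\begin{definition}
An element of $A$ is \emph{integral} if it is an integer combination of idempotents. If $\omega\in A$ is an idempotent probability measure, an \emph{$\omega$-character} is a function $\chi\in L^\infty(\lambda)$ such that $|\chi|=1$ holds $\omega$-a.e.\ and $\chi(x+y)=\chi(x)\chi(y)$ holds $(\omega\times\omega)$-a.e.
\end{definition}

\begin{remark}\label{rem:integral}
The integral elements form a ring. Finitely many idempotents generate a finite Boolean algebra, so an integral $\rho$ is a finite sum $\sum_{n\in\mathbb Z}ne_n$, where the $e_n$ are orthogonal idempotents with sum $\delta$. A non-zero idempotent has spectral radius one. Hence $\widehat\rho$ takes the value $n$ exactly when $e_n\ne0$, and then $|n|\le\|\rho\|$. It follows that:
\begin{enumerate}
\item distinct integral elements have distinct Gelfand transforms and are at distance at least $1$;
\item if $\|\rho\|\le C$, then each $e_n$ is a polynomial in $\rho$ whose coefficients depend only on $n$ and $C$. In particular, $\rho$ is integral in every unital subalgebra containing it.
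\end{enumerate}
\end{remark}

The aim of this section is the following.

\begin{theorem}\label{thm:abstract}
Let $\rho$ be an integral element of a convolution algebra $A$. Then
\[
\rho=f_1\omega_1+\dots+f_k\omega_k,\qquad k\le\|\rho\|,
\]
where the summands are mutually singular, each $\omega_i\in A$ is an idempotent probability measure, and each $f_i$ is a finite integer combination of $\omega_i$-characters.
\end{theorem}

We first arrange that $+$ is an actual operation.

\begin{lemma}\label{lem:standard}
In proving Theorem \ref{thm:abstract}, we may assume that $\Omega$ is standard Borel and that $\Delta$ is composition with a Borel map $+\colon\Omega^2\to\Omega$. This map is commutative and associative almost everywhere, and $x+z=x$ for $(\lambda\times\delta)$-almost all $(x,z)$.
\end{lemma}

\begin{proof}
The map $\Delta$ is adjoint to the product $L^1(\lambda\times\lambda)=A\widehat\otimes A\to A$, so it is weak$^*$ continuous. Choose countable algebras of measurable sets $\cB_0\subseteq\cB_1\subseteq\cdots$ as follows. The densities of $\rho$ and $\delta$ are $\sigma(\cB_0)$-measurable. For $D,E\in\cB_n$, the density of $(\one_D\lambda)*(\one_E\lambda)$ is $\sigma(\cB_{n+1})$-measurable, and $\Delta\one_D$ is measurable for the square of $\sigma(\cB_{n+1})$.

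Let $\cB$ be the $\sigma$-algebra generated by all the $\cB_n$. By continuity, $L^1(\cB,\lambda)$ is a convolution algebra under the restrictions of $*$ and $\Delta$, and $\rho$ is integral in it. The conclusion of the theorem passes from this algebra to $A$.

A separable measure algebra is that of a standard probability space. The $\sigma$-homomorphism given by $\Delta$ is then induced by a Borel map \cite[Theorem 15.9]{Kec95}. Commutativity and associativity follow by testing against a countable family of sets separating points. For each set $D$ in this family, $\int\one_D(x+z)\,d\delta(z)=\one_D(x)$ a.e. Since the integrand takes values in $\{0,1\}$, we get $\one_D(x+z)=\one_D(x)$ a.e.
\end{proof}

We keep this assumption for the rest of the section. Convolution is now pushforward under $+$. A sum of distinct independent variables, with laws in $A$, can be rearranged freely outside a null set.

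\subsection{Generalized characters}

A non-zero multiplicative functional on $A$ is integration against some $\chi\in L^\infty(\lambda)$ satisfying
\[
|\chi|\le1,\qquad \chi(x+y)=\chi(x)\chi(y)\ \text{ a.e.},\qquad \chi=1\ \ \delta\text{-a.e.}
\]
Conversely, every such $\chi$ gives one. We identify the Gelfand spectrum $\widehat A$ with the set of these \emph{generalized characters}. It is weak$^*$ compact and contains the trivial character $\one$. It is closed under products, complex conjugation, and $\chi\mapsto|\chi|^t$ for $t>0$.

For $\chi\in\widehat A$, the map $\sigma\mapsto\chi\sigma$ is a continuous unital endomorphism of $A$, so it preserves integrality. We have $\widehat{\chi\sigma}(\psi)=\widehat\sigma(\chi\psi)$.

Call a non-zero integral element \emph{irreducible} if it is not a sum of two non-zero mutually singular integral elements. For $\rho\ne0$ put
\begin{equation}\label{eq:generated}
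\beta=\frac{|\rho|}{\|\rho\|},\qquad\lambda_\rho=\sum_{n\ge0}2^{-n-1}\beta^n.
\end{equation}
Since $\lambda_\rho*\lambda_\rho\ll\lambda_\rho$, the space $L^1(\lambda_\rho)$ is a convolution algebra containing $\rho$. If $\rho$ is irreducible in $A$, it is irreducible there.

\begin{lemma}\label{lem:gap}
Suppose that $\rho$ is irreducible and $A=L^1(\lambda_\rho)$. Put $\varepsilon=1/(2\|\rho\|^2)$.
\begin{enumerate}
\item $\Rea\widehat\beta(\chi)\le1-\varepsilon$ for every $\chi\in\widehat A\setminus\{\one\}$.
\item There is an idempotent $\nu\in A$ such that $\widehat\nu$ is the indicator function of $\{\one\}$.
\item The set $X=\{\chi:\widehat\rho(\chi)\ne0\}$ is finite, its elements have modulus one, and $\rho=\sum_{\chi\in X}\widehat\rho(\chi)\,\overline\chi\,\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\in\widehat A$. By dominated convergence, $t\mapsto|\chi|^t\rho$ is a norm continuous path of integral elements on $(0,\infty)$. By Remark \ref{rem:integral}(1) it is constant, so $|\chi|\in\{0,1\}$ holds $\beta$-a.e. Thus $|\chi|\rho$ and $\rho-|\chi|\rho$ are mutually singular and integral. By irreducibility, one of them is zero.

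We have $\chi\lambda_\rho=\sum_n2^{-n-1}(\chi\beta)^n$, so a generalized character is determined by its values $\beta$-a.e. If $|\chi|=1$ holds $\beta$-a.e., it follows that $|\chi|=\one$. Hence $\widehat A$ consists of the group $\Gamma=\{\chi:|\chi|=\one\}$ and at most one further point, which vanishes $\beta$-a.e. At that point $\widehat\beta=\widehat\rho=0$.

(1) Since $\varepsilon\le1/2$, we need only consider $\chi\in\Gamma\setminus\{\one\}$. Then $\chi\rho\ne\rho$, so
\[
1\le\|\chi\rho-\rho\|^2=\|\rho\|^2\Big(\int|\chi-1|\,d\beta\Big)^2\le\|\rho\|^2\big(2-2\Rea\widehat\beta(\chi)\big).
\]

(2) By (1), the number $1$ is isolated in the spectrum of $\beta$, and $\widehat\beta$ takes this value only at $\one$. Let $\nu$ be the corresponding Riesz idempotent.

(3) By (1), $\one$ is isolated in $\widehat A$. Multiplication by an element of $\Gamma$ is a homeomorphism of $\widehat A$, so every point of $\Gamma$ is isolated. The set $X=\{|\widehat\rho|\ge1\}$ is compact and contained in $\Gamma$, hence finite. For $\chi\in\Gamma$, the transform of $\overline\chi\nu$ is the indicator function of $\{\chi\}$. So the two sides of the claimed identity are integral elements with the same transform, and they are equal.
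\end{proof}

\subsection{Idempotents with a single character}

It remains to show that $\nu$ is positive. If $A$ were semisimple, the next identity would follow by comparing transforms. In general that comparison shows only that the difference of the two sides is quasinilpotent.

\begin{proposition}\label{prop:key}
Let $\nu\in A$ be an idempotent such that $\widehat\nu$ is the indicator function of $\{\one\}$. Then
\[
\sigma*\nu=\sigma(\Omega)\,\nu\qquad\text{for every }\sigma\ll|\nu|.
\]
\end{proposition}

\begin{proof}
Put $\alpha=|\nu|/\|\nu\|$ and write $\nu=f\alpha$, where $|f|=\|\nu\|$. The Banach algebra $\nu*A$ has unit $\nu$, and its only character is $\sigma\mapsto\sigma(\Omega)$. So $\alpha*\nu$ has spectrum $\{1\}$ in it, and has an inverse $\tau\in\nu*A$ with the same spectrum. Thus
\begin{equation}\label{eq:subexp}
\tau*\alpha=\nu,\qquad\lim_{j\to\infty}\|\tau^j\|^{1/j}=1.
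\end{equation}

Let $B=A\otimes A\otimes A$ be the algebraic tensor product, a commutative algebra, with the projective norm $\|\cdot\|_\pi$. For Borel functions $u,v$ on $\Omega$ bounded by $1$, define a linear functional on $B$ by
\[
\Lambda_{u,v}(\rho_0\otimes\rho_1\otimes\rho_2)=\int u(x_0+x_1)\,v(x_0+x_2)\,d\rho_0(x_0)\,d\rho_1(x_1)\,d\rho_2(x_2).
\]
Fix an integer $m\ge4\|\nu\|^2$ and put
\[
\kappa=\nu\otimes\delta\otimes\alpha^{m-1}-\delta\otimes\nu\otimes\alpha^m.
\]

\begin{clm*}
For all such $u,v$, all $b\in B$ and all $k\ge1$, we have $|\Lambda_{u,v}(b\kappa^k)|\le2^{-k}\|b\|_\pi$.
\end{clm*}

\begin{proof}[Proof of the claim]
Write $u_s(z)=u(s+z)$, and similarly for $v$. For $c\in B$ we have
\[
\Lambda_{u,v}\big((\rho_0\otimes\rho_1\otimes\rho_2)c\big)=\int\Lambda_{u_{x_0+x_1},\,v_{x_0+x_2}}(c)\,d\rho_0\,d\rho_1\,d\rho_2,
\]
as one checks for elementary tensors $c$ by rearranging sums. The translates are again bounded by $1$, so it suffices to treat $b=1$.

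Put $n=mk$ and $[k]=\{1,\dots,k\}$. Let $a_1,\dots,a_n$ be independent with law $\alpha$, and let $Z=v(a_1+\dots+a_n)$. Expanding the power gives
\[
\kappa^k=\sum_{I\subseteq[k]}(-1)^{k-|I|}\;\nu^{|I|}\otimes\nu^{k-|I|}\otimes\alpha^{n-|I|}.
\]
To evaluate the term indexed by $I$, write $x_0=\sum_{i\in I}a_i$ and $x_1=\sum_{i\in[k]\setminus I}a_i$, with a factor $f(a_i)$ for each $i\le k$. Then $x_0+x_1=a_1+\dots+a_k$, whatever $I$ is. Integrating $v(x_0+x_2)$ against $\alpha^{n-|I|}$ in $x_2$ gives $\mathbb E[Z\mid a_i:i\in I]$. Therefore
\begin{equation}\label{eq:hoeffding}
\Lambda_{u,v}(\kappa^k)=\mathbb E\big[u(a_1+\dots+a_k)\,f(a_1)\cdots f(a_k)\,Z_{[k]}\big],
\end{equation}
where, for $J\subseteq[n]$,
\[
Z_J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\,\mathbb E[Z\mid a_i:i\in I].
\]

Let $E_i$ denote integration in $a_i$. The $E_i$ are commuting orthogonal projections on $L^2$, and $Z_J=\prod_{i\in J}(1-E_i)\prod_{i\notin J}E_i\,Z$. Hence the $Z_J$ are pairwise orthogonal and sum to $Z$. Since $Z$ is symmetric in $a_1,\dots,a_n$, the norm of $Z_J$ depends only on $|J|$. So
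\[
\|Z_{[k]}\|_2^2\le\binom{mk}{k}^{-1}\le m^{-k}.
\]
By \eqref{eq:hoeffding}, $|\Lambda_{u,v}(\kappa^k)|\le\|\nu\|^km^{-k/2}\le2^{-k}$.
\end{proof}

Consider the following elements of $B$:
\begin{gather*}
p=\nu\otimes\delta\otimes\delta,\qquad q=\delta\otimes\nu\otimes\delta,\qquad e=\delta\otimes\delta\otimes\nu,\\
\ell=\delta\otimes\delta\otimes\alpha,\qquad t=\delta\otimes\delta\otimes\tau.
\end{gather*}
The elements $p,q,e$ are idempotent, $t\ell=e$, and $\kappa=p\ell^{m-1}-q\ell^m$. Consequently
\[
p(1-q)\kappa^k=p(1-q)\ell^{(m-1)k},\qquad q(1-p)\kappa^k=(-1)^kq(1-p)\ell^{mk}.
\]
As $p(1-q)-q(1-p)=p-q$, we obtain for every $k\ge1$
\[
(p-q)e=b_k\kappa^k,\qquad\text{where }b_k=p(1-q)t^{(m-1)k}-(-1)^kq(1-p)t^{mk}.
\]
By \eqref{eq:subexp}, $\limsup_k\|b_k\|_\pi^{1/k}\le1$. The claim now gives
\[
|\Lambda_{u,v}((p-q)e)|\le2^{-k}\|b_k\|_\pi\longrightarrow0.
\]
Thus $\Lambda_{u,v}(pe)=\Lambda_{u,v}(qe)$, that is,
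\[
\int u(x)\,v(x+y)\,d\nu(x)\,d\nu(y)=\int u\,d\nu\int v\,d\nu.
\]
Since $v$ is arbitrary, this is the proposition for $\sigma=u\nu$. Such measures span a dense subspace of $L^1(|\nu|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Norms of mutually singular measures add. So a decomposition of $\rho$ into non-zero mutually singular integral elements has at most $\|\rho\|$ terms. In a decomposition with the largest number of terms, each term is irreducible. We may therefore assume that $\rho$ is irreducible and $A=L^1(\lambda_\rho)$.

Take $\beta,\varepsilon,\nu$ as in Lemma \ref{lem:gap}. By part (3) of that lemma, $\beta\ll|\nu|$. Proposition \ref{prop:key} gives $\beta*\nu=\nu$. Put $\theta=(\delta+\beta)/2$. Then
\[
\theta^n=\nu+\big(\theta*(\delta-\nu)\big)^n\qquad(n\ge1).
\]
By Lemma \ref{lem:gap}(1), $|\widehat\theta(\chi)|^2\le1-\varepsilon/2$ for $\chi\ne\one$. So $\theta*(\delta-\nu)$ has spectral radius less than one, and $\theta^n\to\nu$ in norm. Hence $\nu$ is a probability measure, and Lemma \ref{lem:gap}(3) is the required expression for $\rho$.
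\end{proof}

\section{Complex generically stable measures}\label{sec:keisler}

\subsection{Setting and notation}\label{sec:setting}

Let $T$ be a complete first-order theory with monster model $\cU$, and let $M,N\prec\cU$ denote small models. Let $G=G(x)$ be an $\emptyset$-type-definable group, written multiplicatively. Its operations are restrictions of definable functions. We refer to \cite[Section 3]{CGK} for background on Keisler measures.

A \emph{complex Keisler measure} is a bounded finitely additive function $\cL_x(\cU)\to\mathbb C$. We identify it with a complex regular Borel measure on $S_x(\cU)$. It is \emph{on $G$} if it is concentrated on $S_G(\cU)$. It is \emph{$M$-definable} if, for each formula $\varphi(x,y)\in\cL$, the number $\mu(\varphi(x,b))$ is a continuous function of $\tp(b/M)$. The $M$-definable measures form a norm closed subspace.

For definable $\mu$, the Morley product is given by
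\[
(\mu\otimes\nu)(\varphi(x,y))=\int\mu(\varphi(x,b))\,d\nu(b),
\]
where the integral is over $S_y(N)$ for a large enough $N$. It is bilinear, and $\|\mu\otimes\nu\|\le\|\mu\|\|\nu\|$. We write $\mu^{(n)}$ for Morley powers. For measures on $G$, the convolution $\mu*\nu$ is the pushforward of $\mu\otimes\nu$ under multiplication.

For an $M$-definable probability measure $\mu$ and $\varphi(x,y)\in\cL$, put
\[
D_n^{\mu,\varphi}(x_1,\dots,x_n)=\sup_b\big|\Av(x_1,\dots,x_n)(\varphi(x,b))-\mu(\varphi(x,b))\big|,
\]
where $\Av$ denotes the empirical measure. This is a continuous function on $S_{x_1\dots x_n}(M)$. The measure $\mu$ is \emph{fim over $M$} if
\begin{equation}\label{eq:fim}
\lim_{n\to\infty}\int D_n^{\mu,\varphi}\,d\mu^{(n)}=0\qquad\text{for every }\varphi.
\end{equation}
This is equivalent to the definition by formulas $\theta_n$ used in \cite{CGK}. Indeed, those formulas clearly give \eqref{eq:fim}. Conversely, take $\theta_n$ to be a clopen set between $\{D_n\le\varepsilon_n\}$ and $\{D_n<2\varepsilon_n\}$, with $\varepsilon_n\to0$ slowly.

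\begin{fact}\label{fact:fim}
Let $\mu,\nu$ be fim over $M$.
\begin{enumerate}
\item $\mu$ is finitely satisfiable in $M$, and $\mu\otimes\nu=\nu\otimes\mu$. The Morley product is associative on definable measures. (See \cite{CGH23}.)
\item $\mu\otimes\nu$ is fim over $M$ \cite[Theorem 1.3]{CGH26}.
\item Pushforwards of $\mu$ under $M$-definable maps are fim over $M$ \cite[Proposition 3.26]{CGK}.
\item Convex combinations of $\mu$ and $\nu$, when they are in the same variables, are fim over $M$ \cite[Theorem 6.2]{CGH23}.
\end{enumerate}
\end{fact}

\subsection{Approximation by rectangles}

The next lemma is a familiar form of definable regularity, compare \cite{CS21}.

\begin{lemma}\label{lem:rectangles}
Let $\lambda$ be a probability measure that is $M$-definable and finitely satisfiable in $M$.
\begin{enumerate}
\item The $M$-definable step functions are dense in $L^1(\lambda)$. In particular, every $\sigma\ll\lambda$ is $M$-definable.
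\item For any global probability measure $\lambda'$, the restriction map $S_{xy}(\cU)\to S_x(\cU)\times S_y(\cU)$ induces an isomorphism between the measure algebras of $\lambda\times\lambda'$ and $\lambda\otimes\lambda'$. Under it, $\sigma\times\sigma'$ corresponds to $\sigma\otimes\sigma'$ whenever $\sigma\ll\lambda$ and $\sigma'\ll\lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\succeq M$, $\varphi(x,y)\in\cL(N)$ and $\varepsilon>0$. The function
\[
d(b,b')=\lambda\big(\varphi(x,b)\mathbin\triangle\varphi(x,b')\big)
\]
is continuous on $S_{yy'}(N)$. By finite satisfiability, it vanishes when $b\equiv_Nb'$. By compactness, there is a finite partition of $\cU^y$ into non-empty $N$-definable sets $Y_j$ such that $d<\varepsilon$ on each $Y_j\times Y_j$. Choose $b_j\in Y_j(N)$.

Taking $N=M$, we see that every definable set is approximated in $\lambda$-measure by $M$-definable sets. This gives (1).

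For (2), the measures $\lambda\otimes\lambda'$ and $\lambda\times\lambda'$ agree on rectangles. The set $\varphi(x,y)$ differs from $\bigvee_j(\varphi(x,b_j)\wedge y\in Y_j)$ by a set of $(\lambda\otimes\lambda')$-measure at most $\varepsilon$. So the induced embedding of measure algebras is onto. The last assertion is clear for definable step densities, and follows in general by continuity.
\end{proof}

\subsection{The Banach algebra of fim measures}

\begin{proposition}\label{prop:closure}
The probability measures that are fim over $M$ form a norm closed set. If $\lambda$ is fim over $M$, then so is every probability measure $\sigma\ll\lambda$.
\end{proposition}

The case of restriction to a definable set is \cite[Lemma 2.4]{Hof26c}.

\begin{proof}
Let $\mu$ be in the norm closure. It is $M$-definable and finitely satisfiable in $M$. Take $\mu'$ fim over $M$ with $\varepsilon=\|\mu-\mu'\|/2$ small; we may assume $0<\varepsilon<1$. Write
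\[
\mu=(1-\varepsilon)\sigma+\varepsilon\tau,\qquad\mu'=(1-\varepsilon)\sigma+\varepsilon\tau',
\]
where $(1-\varepsilon)\sigma=\mu\wedge\mu'$. The probability measures $\sigma,\tau,\tau'$ are $M$-definable by Lemma \ref{lem:rectangles}(1), applied to $(\mu+\mu')/2$.

Expand $\mu^{(n)}$ and $(\mu')^{(n)}$ according to the set $I\subseteq[n]$ of positions occupied by $\tau$ or $\tau'$. The term indexed by $I$ has weight $\varepsilon^{|I|}(1-\varepsilon)^{n-|I|}$ in both expansions. The function
\[
E_I(x_1,\dots,x_n)=\sup_b\Big|\frac1n\sum_{i\notin I}\one_{\varphi(x_i,b)}-\mu'(\varphi(x,b))\Big|
\]
has the same integral against the two terms, since it involves only the positions occupied by $\sigma$. It is within $|I|/n$ of $D_n^{\mu',\varphi}$, and within $|I|/n+\varepsilon$ of $D_n^{\mu,\varphi}$. The weighted mean of $|I|/n$ is $\varepsilon$. Hence
\[
\int D_n^{\mu,\varphi}\,d\mu^{(n)}\le\int D_n^{\mu',\varphi}\,d(\mu')^{(n)}+3\varepsilon,
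\]
and \eqref{eq:fim} holds for $\mu$.

For the second assertion, let $D$ be $M$-definable with $\lambda(D)>0$. Send $(x_1,\dots,x_n)$ to its first coordinate in $D$, or to $x_n$ if there is none. By Fact \ref{fact:fim}, the resulting pushforwards of $\lambda^{(n)}$ are fim over $M$. They converge in norm to $\one_D\lambda/\lambda(D)$, which is therefore fim over $M$. Convex combinations and Lemma \ref{lem:rectangles}(1) finish the proof.
\end{proof}

Let $\fF_G(M)$ be the complex span of the global measures on $G$ that are fim over $M$, so that $\fF_G(\cU)=\bigcup_M\fF_G(M)$.

\begin{corollary}\label{cor:algebra}
\begin{enumerate}
\item A non-zero complex measure $\mu$ on $G$ lies in $\fF_G(M)$ if and only if $|\mu|/\|\mu\|$ is fim over $M$.
\item $\fF_G(M)$ is a unital Banach algebra under convolution. It is commutative if $G$ is abelian.
\item For $0\ne\mu\in\fF_G(M)$, define $\lambda_\mu$ by \eqref{eq:generated}. Then $L^1(\lambda_\mu)$ is a unital subalgebra of $\fF_G(M)$. If it is commutative, it is a convolution algebra.
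\end{enumerate}
\end{corollary}

\begin{proof}
By Fact \ref{fact:fim}(4) and Proposition \ref{prop:closure}, countable convex combinations preserve fim over $M$. So any countable subset of $\fF_G(M)$ lies in $L^1(\lambda)$ for some $\lambda$ on $G$ that is fim over $M$, and $L^1(\lambda)\subseteq\fF_G(M)$. This gives (1) and completeness. The rest of (2) follows from Fact \ref{fact:fim}.

For (3), put $\lambda=\lambda_\mu$. We have $\lambda*\lambda\ll\lambda$. So composition with the multiplication map $S_{G\times G}(\cU)\to S_G(\cU)$ is a unital $^*$-homomorphism $L^\infty(\lambda)\to L^\infty(\lambda\otimes\lambda)$. By Lemma \ref{lem:rectangles}(2), $L^1(\lambda)$ is closed under convolution, and this homomorphism serves as $\Delta$.
\end{proof}

\begin{example}\label{ex:radical}
Let $T=\mathrm{ACF}_0$ and $G=(\cU^2,+)$. Let $p$ be the generic type of the parabola $y=x^2$, and $q$ the generic type of $G$. Then $p*p=p*q=q*q=q$. So $\delta_p-\delta_q$ is a non-zero element of $\fF_G(\cU)$ with square zero.
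\end{example}

\section{Idempotent complex Keisler measures}\label{sec:main}

\subsection{Elementary idempotents}

\begin{definition}\label{def:character}
A \emph{definable character} of a type-definable group $H$ is a homomorphism $\gamma$ from $H(\cU)$ to the circle group $\mathbb T$ such that, for some $N$, the value $\gamma(g)$ is a continuous function of $\tp(g/N)$.
\end{definition}

Equivalently, $\gamma$ is a continuous character of $H/H^{00}_N$ for some $N$. We also view $\gamma$ as a continuous function on $S_H(\cU)$. If $H$ is fim, then $\gamma\mu_H$ lies in $\fF_G(\cU)$, and
\[
(\gamma\mu_H)*(\gamma\mu_H)=\gamma\cdot(\mu_H*\mu_H)=\gamma\mu_H.
\]

The next two lemmas identify the objects produced by Theorem \ref{thm:abstract}. A measure on $G$ is \emph{central} if it is invariant under conjugation by $G(\cU)$. For abelian $G$ the first lemma is Fact \ref{fact:positive}(1), and the proof is essentially the one in \cite{CGK}.

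\begin{lemma}\label{lem:central}
A central idempotent fim probability measure $\omega$ on $G$ equals $\mu_H$ for a fim subgroup $H$.
\end{lemma}

\begin{proof}
Fix $\varphi(x,y)\in\cL(\cU)$ and $n\ge2$, and put $s=x_1\cdots x_n$. For $a\in G(\cU)$ and $1\le i\le n$, centrality and idempotence give $\omega^{i-1}*\delta_a*\omega^{n-i}=\omega*\delta_a$. Integrating in $x_i$ last, we get
\[
\omega^{(n)}(\varphi(x_i,s))=\omega^{(2)}(\varphi(x,y\cdot x))\qquad(1\le i\le n).
\]
The pushforward of $\omega^{(n)}$ under $s$ is $\omega$. By \eqref{eq:fim}, which is uniform in the parameter $s$, the average over $i$ of the left side tends to $\int\omega(\varphi(x,b))\,d\omega(b)=\omega^{(2)}(\varphi(x,y))$. Thus $(x,y)\mapsto(x,y\cdot x)$ preserves $\omega^{(2)}$. By \cite[Proposition 3.37 and Remark 3.39]{CGK}, an idempotent fim measure with this property is concentrated on its type-definable stabilizer $H$ and is the unique invariant measure on $H$.
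\end{proof}

\begin{lemma}\label{lem:characters}
Let $H$ be a fim group, not necessarily abelian, and put $\omega=\mu_H$. Suppose that $\chi\in L^\infty(\omega)$ has modulus one and that $\chi(x\cdot y)=\chi(x)\chi(y)$ holds $\omega^{(2)}$-a.e. Then $\chi$ agrees $\omega$-a.e.\ with a definable character of $H$.
\end{lemma}

\begin{proof}
Put $\sigma=\chi\omega$, a definable measure. Multiplication by $\chi$ respects convolution on $L^1(\omega)$. Also $\omega*\eta=\eta(H)\omega$ for $\eta\ll\omega$, by right invariance. So for $u\in L^\infty(\omega)$,
\begin{equation}\label{eq:eigen}
\sigma*(u\omega)=\chi\cdot\big(\omega*(\overline\chi u\omega)\big)=\Big(\int\overline\chi u\,d\omega\Big)\sigma.
\end{equation}
For $\varphi(x)\in\cL(\cU)$ and $g\in H(\cU)$, let $F_\varphi(g)=\sigma(\varphi(x\cdot g))$. This is a continuous function of the type of $g$ over a small model, so it defines a continuous function on $S_H(\cU)$. Evaluating \eqref{eq:eigen} at $\varphi$, for all $u$, gives
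\begin{equation}\label{eq:ae}
F_\varphi=\sigma(\varphi)\,\overline\chi\qquad\omega\text{-a.e.}
\end{equation}

Choose $\varphi_0$ with $\sigma(\varphi_0)\ne0$ and put $c=F_{\varphi_0}/\sigma(\varphi_0)$. Then $c=\overline\chi$ a.e. Given $g\in H(\cU)$, apply \eqref{eq:ae} to $\varphi(x)=\varphi_0(x\cdot g)$. We obtain
\[
c(y\cdot g)=c(y)c(g)\qquad\text{for }\omega\text{-almost all }y.
\]
Since $\omega$ is right invariant and $|c|=1$ a.e., it follows that $|c(g)|=1$. Likewise, for $g,g'\in H(\cU)$ and almost all $y$,
\[
c(y)c(gg')=c(ygg')=c(y)c(g)c(g').
\]
So $c$ is a definable character, and $\chi=\overline c$ a.e.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $\mu\in\fF_G(\cU)$ be idempotent. Assume that either
\begin{enumerate}
\item[(a)] $G$ is abelian, or
\item[(b)] $\mu$ is central and $G$ has no proper type-definable subgroup of bounded index.
\end{enumerate}
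Then $\mu=f_1\mu_{H_1}+\dots+f_k\mu_{H_k}$ with $k\le\|\mu\|$, where the summands are mutually singular, each $H_i$ is a fim subgroup, and each $f_i$ is a finite integer combination of definable characters of $H_i$.
\end{theorem}

\begin{proof}
We may assume $0\ne\mu\in\fF_G(M)$. Put $\lambda=\lambda_\mu$. We first show that every measure in $L^1(\lambda)$ is central. This is clear in case (a).

In case (b), $|\mu|$ is central, and hence so is $\lambda$. Let $D$ be $M$-definable, and let $D^g$ be the set defined by $gxg^{-1}\in D$. Then
\[
S=\{g\in G(\cU):\lambda(D^g\mathbin\triangle D)=0\}
\]
is a subgroup because $\lambda$ is central, and is type-definable because $\lambda$ is definable. If $g\equiv_Mg'$, finite satisfiability gives $\lambda(D^g\mathbin\triangle D^{g'})=0$, so $Sg=Sg'$. Thus $S$ has bounded index, and $S=G(\cU)$. This means that $\one_D\lambda$ is central. By Lemma \ref{lem:rectangles}(1), every measure in $L^1(\lambda)$ is central.

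For $\sigma,\tau\in L^1(\lambda)$, centrality and Fact \ref{fact:fim}(1) now give
\[
(\sigma*\tau)(\varphi)=\int\sigma(\varphi(x\cdot b))\,d\tau(b)=\int\sigma(\varphi(b\cdot x))\,d\tau(b)=(\tau*\sigma)(\varphi).
\]
By Corollary \ref{cor:algebra}, $L^1(\lambda)$ is a convolution algebra. Theorem \ref{thm:abstract} gives $\mu=\sum_if_i\omega_i$. Each $\omega_i$ is a central idempotent fim probability measure, so $\omega_i=\mu_{H_i}$ by Lemma \ref{lem:central}. By Lemma \ref{lem:characters}, the $\omega_i$-characters in $f_i$ can be replaced by definable characters.
\end{proof}

\begin{corollary}\label{cor:boolean}
If $G$ is abelian, then $\mu\in\fF_G(\cU)$ is idempotent if and only if it is obtained from finitely many elementary idempotents by the operations $\sigma*\tau$ and $\delta_1-\sigma$.
\end{corollary}

\begin{proof}
These operations preserve idempotence. Conversely, an idempotent $\mu$ is an integer combination of finitely many elementary idempotents. It is then a linear combination of the atoms of the finite Boolean algebra that they generate. Since $\mu*\mu=\mu$, each coefficient is $0$ or $1$.
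\end{proof}

\subsection{A uniform bound}

We use the quantitative form of Cohen's theorem due to Green and Sanders.

\begin{fact}\cite{GS08}\label{fact:gs}
An idempotent measure of norm at most $C$ on a compact abelian group $K$ is a sum of at most $\exp\exp(O(C^4))$ measures $\pm\gamma m_{K'}$, with $K'\le K$ closed and $\gamma$ a continuous character. The implied constant is absolute.
\end{fact}

\begin{corollary}\label{cor:bound}
For every $C$ there is $L(C)$ such that, in any theory, every $\mu$ as in Theorem \ref{thm:main} with $\|\mu\|\le C$ is a sum of at most $L(C)$ measures $\pm\gamma\mu_H$.
\end{corollary}

\begin{proof}
The decomposition in Theorem \ref{thm:main} has at most $C$ summands, each of norm at most $C$. Consider one of them, $f\mu_H$, where $f=\sum_{j\le r}n_j\gamma_j$. The image $K$ of $\pi=(\gamma_1,\dots,\gamma_r)\colon H(\cU)\to\mathbb T^r$ is a compact subgroup, since it is a continuous image of a type space. By invariance, $\pi_*\mu_H=m_K$. Write $f=F\circ\pi$, where $F(z)=\sum_jn_jz_j$.

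The measure $Fm_K$ is integral in $M(K)$ and has norm $\|f\mu_H\|\le C$. As in Remark \ref{rem:integral}(2), it equals $\sum_{|n|\le C}ne_n$ for idempotents $e_n$ whose norms are bounded in terms of $C$. By Fact \ref{fact:gs}, it is a sum of boundedly many measures $\pm\gamma m_{K'}$.

The terms with $[K:K']$ infinite are singular with respect to $m_K$, so they sum to zero and can be dropped. Each remaining $K'$ is open, and $H'=\pi^{-1}(K')$ is a relatively definable subgroup of finite index in $H$. It is fim by Proposition \ref{prop:closure}, with $\mu_{H'}=[K:K']\one_{H'}\mu_H$. Pulling back the densities along $\pi$ gives the required expression for $f\mu_H$.
\end{proof}

\subsection{Idempotents of norm one in NIP groups}

Together with Chernikov's theorem, the results above give an analogue of Greenleaf's description of contractive idempotents \cite{Gre65}. No commutativity is needed here.

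\begin{corollary}\label{cor:normone}
Let $G$ be any type-definable group in an NIP theory. The idempotents of norm one in $\fF_G(\cU)$ are exactly the measures $\gamma\mu_H$, with $H$ a type-definable fsg subgroup and $\gamma$ a definable character of $H$.
\end{corollary}

\begin{proof}
Let $\mu$ be an idempotent of norm one. Write $\mu=\chi\omega$ with $\omega=|\mu|$, which is fim by Corollary \ref{cor:algebra}. Then $\omega=|\mu*\mu|\le\omega*\omega$. Both sides have mass one, so $\omega$ is idempotent, and $\omega=\mu_H$ by Fact \ref{fact:positive}(2). Moreover,
\[
1=\int\overline\chi\,d(\mu*\mu)=\int\overline{\chi(x\cdot y)}\,\chi(x)\chi(y)\,d\omega^{(2)}.
\]
The integrand has modulus one, so it equals $1$ a.e. Now apply Lemma \ref{lem:characters}. The converse is immediate.
\end{proof}

\subsection{The hypotheses}

The first example shows that generic stability cannot be weakened to definability. The second shows that some commutativity is needed.

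\begin{example}
In $(\mathbb R,+,<)$, let $p_+$ and $p_-$ be the global definable types just above and just below $0$. For $p,q\in\{p_+,p_-\}$ we have $p*q=q$ (compare \cite[Section 3.9]{CGK}). Hence $z\delta_{p_+}+(1-z)\delta_{p_-}$ is a definable idempotent for every $z\in\mathbb C$. So the definable idempotents do not even form a discrete set.
\end{example}

\begin{example}
The group algebra of $S_3$ has the algebra of $2\times2$ matrices as a direct factor. It therefore has uncountably many idempotents, but only countably many integer combinations of elementary ones.
\end{example}

Taylor \cite{Tay71} also described the invertible elements of $M(G)$ modulo exponentials, in terms of the Haar measures of finer locally compact group topologies on $G$. Proposition \ref{prop:key} needs an exact idempotent, so it does not reach this question.

\begin{problem}
Let $G$ be abelian. Describe the invertible elements of $\fF_G(\cU)$ modulo exponentials. Is the role of the locally compact topologies played by definable approximate subgroups carrying locally generically stable invariant measures?
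\end{problem}

\section{Cohen's theorem for abelian topological groups}\label{sec:top}

In this section $G$ is a Hausdorff abelian topological group, written additively. The complex Radon measures on $G$ form a commutative Banach algebra. The convolution of two of them is the pushforward of their Radon product under addition.

\begin{theorem}\label{thm:top}
Every idempotent complex Radon measure $\mu$ on $G$ is a finite integer combination of measures $\gamma m_H$, where $H\le G$ is compact and $\gamma$ is a continuous character of $H$. In particular, $\mu$ is supported on a compact subgroup.
\end{theorem}

\begin{proof}
Assume $\mu\ne0$ and let $\lambda=\lambda_\mu$. By inner regularity, each open subset of $G^2$ agrees with a countable union of open rectangles, up to a null set for the Radon square of $\lambda$. So the Radon square has the same measure algebra as $\lambda\times\lambda$, and $L^1(\lambda)$ is a convolution algebra. By Theorem \ref{thm:abstract}, $\mu$ is an integer combination of measures $\chi\omega$, where $\omega$ is an idempotent Radon probability measure and $\chi$ is an $\omega$-character.

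It is classical that such an $\omega$ is a Haar measure, and we include the argument. For bounded continuous $v$, the function $w(t)=\int v(t+y)\,d\omega(y)$ is continuous. Let $a_1,\dots,a_n$ be independent with law $\omega$, where $n\ge2$. The conditional expectation of $v(a_1+\dots+a_n)$ given $a_i$ is $w(a_i)$. By orthogonality, $w$ has variance at most $\|v\|_\infty^2/n$ for every $n$. So $w=\int v\,d\omega$ on the support of $\omega$.

Hence the support lies in the closed subgroup $H=\{t:\delta_t*\omega=\omega\}$. Choose a compact $C\subseteq H$ with $\omega(C)>1/2$. Every translate of $C$ by an element of $H$ meets $C$. Thus $H=C-C$ is compact, and $\omega=m_H$.

The proof of Lemma \ref{lem:characters}, with continuous functions on $H$ in place of formulas, shows that $\chi$ agrees a.e.\ with a continuous character of $H$. The last assertion holds because a finite sum of compact subgroups is compact.
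\end{proof}

\end{document}
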